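\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{spanconj}{Span Conjecture}
\newtheorem*{finconj}{Finiteness Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QP}{\mathbb{Q}\mathrm{P}^1}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\arc}{\mathbf{a}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sig}{sig}
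\DeclareMathOperator{\mindeg}{mindeg}
\DeclareMathOperator{\maxdeg}{maxdeg}

\begin{document}
\title{Quasi-alternating links and tangle fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Qazaqzeh and Chbili that the span of the Jones polynomial of a quasi-alternating link is at most its determinant, and we find all links attaining equality. The proof compares the fillings of a Conway tangle in an absolute grading that does not depend on orientations. The same argument shows that every quasi-alternating L-space knot is a two-strand torus knot. Using Khovanov multicurves, we also show that a non-split Conway tangle has at most $8d^2$ quasi-alternating rational fillings of determinant $d$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Two conjectures predict that a quasi-alternating link is controlled by its determinant:

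\begin{spanconj}
The Jones polynomial of a quasi-alternating link $L$ satisfies $\spn V_L\leq\det L$.
\end{spanconj}

\begin{finconj}
For each integer $d$, only finitely many quasi-alternating links have determinant $d$.
\end{finconj}

The first was posed by Qazaqzeh and Chbili \cite[Conjecture~3.8]{QC15} and the second by Greene \cite{Greene}. Both would follow from the conjecture of Qazaqzeh, Qublan, and Jaradat that the determinant of a quasi-alternating link bounds its crossing number \cite{QQJ}. In this paper we prove the Span Conjecture, and we prove the Finiteness Conjecture for the rational fillings of any one Conway tangle. We do not settle the Finiteness Conjecture in general, nor the conjecture on crossing numbers.

The method has parallels with the work of Kotelskiy, Lidman, Moore, Watson, and Zibrowius on cosmetic operations \cite{KLMWZ}. They view the links to be compared as fillings of a single Conway tangle, fix an absolute grading on its Khovanov invariant, and follow that grading as the slope varies. The Montesinos trick lets them combine the outcome with restrictions on Dehn surgery. We compare a link and its two resolutions at a crossing, and we use their multicurve results in Section~\ref{sec:fillings}.

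\subsection{The span and the determinant}

Let $L_0$ and $L_1$ be the $A$- and $B$-smoothings of a crossing in some diagram of a link $L$. We call $(L;L_0,L_1)$ an \emph{additive triple} if
\[
\det L=\det L_0+\det L_1\qquad\text{and}\qquad \det L_0,\ \det L_1>0.
\]
The \emph{quasi-alternating} links of Ozsv\'ath and Szab\'o \cite{OSzDouble} form the smallest class that contains the unknot and that contains $L$ whenever $(L;L_0,L_1)$ is an additive triple with $L_0$ and $L_1$ in the class. All non-split alternating links belong to it. We write $T_{2,n}$ for the closure of the two-strand braid with $n$ positive half twists, and $\spn$ for the difference between the largest and the smallest exponent of a Laurent polynomial.

\begin{theorem}\label{thm:span}
Every quasi-alternating link $L$ satisfies $\spn V_L\leq\det L$. Equality holds if and only if, as an unoriented link, $L$ is $T_{2,n}$ for some $|n|\geq2$ or the connected sum of two Hopf links.
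\end{theorem}

For non-split alternating links the span is the crossing number, and the inequality is classical. For quasi-alternating links, Qazaqzeh and Chbili bounded the degree of the $Q$-polynomial by the determinant \cite{QC15}, and Teragaito sharpened their bound \cite{Teragaito}. The closest result we know for the Jones polynomial is that no two consecutive coefficients between the extreme ones vanish \cite{QC22}, which gives $\spn V_L\leq 2\det L-2$.

The definition invites an induction, because $V_L$ is a sum of monomial multiples of $V_{L_0}$ and $V_{L_1}$. The obstacle is that in the usual skein formula these monomials involve the writhe of a diagram about which nothing is known. We remove this dependence by shifting the grading by a multiple of the signature $\sigma$, normalized so that $\sigma(T_{2,3})=-2$. This leads to the following structure theorem.

\begin{theorem}\label{thm:structure}
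Let $L$ be an oriented quasi-alternating link other than the unknot. Then there are integers $m,m'\geq0$ and positive integers $c_{-m},\dots,c_{m'}$ with sum $\det L-1$ such that
\[
t^{3\sigma(L)/2}\,V_L(t)=1-(t^{-1}+1+t)\sum_{j=-m}^{m'}c_j(-t)^j.
\]
In particular, $\mindeg V_L<-\tfrac32\sigma(L)<\maxdeg V_L$.
\end{theorem}

The last inequality is an obstruction that can fail for knots with thin Khovanov homology; see Section~\ref{subsec:examples}. The analysis of equality in Theorem~\ref{thm:span} also applies to the signature:

\begin{theorem}\label{thm:signature}
Every oriented quasi-alternating link $L$ satisfies $|\sigma(L)|\leq\det L-1$. If equality holds, then the underlying unoriented link is $T_{2,n}$ for some $n\neq0$.
\end{theorem}

\begin{corollary}\label{cor:Lspace}
A quasi-alternating knot with a non-trivial L-space surgery is $T_{2,n}$ for some odd $n$. In particular, no other quasi-alternating knot has a non-trivial lens space surgery.
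\end{corollary}

Ozsv\'ath and Szab\'o proved this for alternating knots \cite{OSzLens}. The quasi-alternating case is predicted by a conjecture of Boileau, Boyer, and Gordon on fibred strongly quasipositive links with L-space branched covers \cite{BBG}. In genus two it follows from work of Farber, Reinoso, and Wang \cite{FRW}. We know of no earlier proof in higher genus.

\subsection{Finiteness}

The best known infinite families of thin knots with constant determinant come from twisting a band; see for instance \cite{Kanenobu,GW}. Twisting at one site produces rational fillings $T(r)$ of a fixed Conway tangle $T$. Recall that $T\subset B^3$ is \emph{split} if an essential curve in $\partial B^3\smallsetminus\partial T$ bounds a disk in the complement of $T$. Combining Theorem~\ref{thm:span} with the multicurve results of \cite{KLMWZ}, we get a bound that does not depend on the tangle.

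\begin{theorem}\label{thm:fillings}
Let $T$ be a Conway tangle and $d\geq1$. If $T$ is not split, then $T(r)$ is quasi-alternating of determinant $d$ for at most $8d^2$ slopes $r\in\QP$. For any $T$, the links $T(r)$ include only finitely many quasi-alternating links of determinant $d$.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:review} collects the results we quote. Section~\ref{sec:grading} sets up the absolute grading and proves Theorem~\ref{thm:structure}. Since quasi-alternating links are thin, this can be done with Euler characteristics alone. Theorems~\ref{thm:span} and~\ref{thm:signature} and Corollary~\ref{cor:Lspace} are proved in Section~\ref{sec:span}. The multicurves themselves enter in Section~\ref{sec:fillings}, which proves Theorem~\ref{thm:fillings}.

\section{Review of the invariants of links and tangles}\label{sec:review}

\subsection{The Jones polynomial and the signature}

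Let $D$ be a diagram of an oriented link $L$, with $n(D)$ crossings and writhe $w(D)$. The Kauffman bracket takes the value $1$ on a circle and satisfies $\langle D\rangle=A\langle D_0\rangle+A^{-1}\langle D_1\rangle$, where $D_0$ and $D_1$ are the $A$- and $B$-smoothings of a crossing. Each further circle contributes a factor $\delta=-A^2-A^{-2}$. We have
\begin{equation}\label{eq:jones}
V_L=(-A^3)^{-w(D)}\langle D\rangle,\qquad t^{1/2}=A^{-2}.
\end{equation}
The oriented smoothing is $D_0$ at a positive crossing and $D_1$ at a negative one. The bracket of a link diagram is never zero, and its absolute value at $A=e^{\pi i/4}$ is $\det L$.

Suppose $D$ is connected, and choose a checkerboard shading. For a crossing $c$, set $\eta(c)=1$ if the $A$-smoothing joins the two unshaded corners, and $\eta(c)=-1$ otherwise. The Goeritz matrix $G$ is indexed by all unshaded regions except one. Its entry for two different regions is the sum of $\eta$ over the crossings between them. Its diagonal entry for a region is minus the sum of $\eta$ over the crossings between that region and all other unshaded regions. Then $|\det G|=\det L$.

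The formula of Gordon and Litherland \cite{GL} says that $\sigma(L)$ is the signature $\sig G$ minus the sum of the signs of those crossings $c$ whose sign is $-\eta(c)$. That sum equals $\frac12\big(w(D)-\sum_c\eta(c)\big)$, so
\begin{equation}\label{eq:GL}
\omega(D):=\sigma(L)+\tfrac12w(D)=\sig G+\tfrac12\sum_c\eta(c).
\end{equation}
The middle expression does not involve the shading, and the right-hand one does not involve the orientation. Hence $\omega(D)$ depends on neither.

\subsection{Thinness}

All homology theories are taken over the field of two elements.

\begin{theorem}[Manolescu--Ozsv\'ath \cite{MO}]\label{thm:MO}
If $L$ is quasi-alternating, then its reduced Khovanov homology $\Khr(L)$ is supported on one diagonal and has dimension $\det L$. If $L$ is moreover a knot, then $\HFK(L)$ is supported on one diagonal and $\tau(L)=-\sigma(L)/2$.
\end{theorem}

In particular, each quantum degree of $\Khr(L)$ contains at most one non-zero homological degree.

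\subsection{Two-fold branched covers}

Write $\Sigma(L)$ for the two-fold branched cover of $L$ and $U$ for the unknot. As oriented manifolds, $\Sigma(T_{2,n})=S^3_n(U)$. For $n\geq2$, let $X_n$ be the linear plumbing of $n-1$ disk bundles over $S^2$ with Euler number $+2$. Its intersection lattice is the positive definite root lattice $A_{n-1}$, and
\[
\partial X_n=\Sigma(T_{2,-n})=-\Sigma(T_{2,n}).
\]
We use four results.
\begin{enumerate}
\item[(B1)] If $S^3_r(K)$ and $S^3_r(U)$ are orientation-preservingly diffeomorphic for some $r\in\Q$, then $K=U$ \cite{KMOS}.
\item[(B2)] If $\Sigma(L)\cong S^3_n(U)$ with $n\geq2$, then $L$ is $T_{2,n}$ or its mirror \cite{HR}.
\item[(B3)] The intersection lattice of a closed smooth simply connected positive definite four-manifold is the standard lattice $\Z^N$ \cite{Donaldson}.
\item[(B4)] A quasi-alternating link of determinant at most $7$ is a connected sum of two-bridge links \cite{LS}.
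\end{enumerate}

\subsection{Khovanov multicurves}\label{subsec:curves}

This subsection is needed only for Section~\ref{sec:fillings}. We keep the slope conventions of \cite{KLMWZ}. Thus $Q_r$ is the rational tangle of slope $r$, and $T(r)=Q_{-r}\cup T$. The horizontal crossingless tangle $Q_0$ is denoted by $\bullet$, and the vertical one $Q_\infty$ by $\circ$.

Kotelskiy, Watson, and Zibrowius \cite{KWZ} rewrite the Bar-Natan complex of a pointed Conway tangle $T$ as a bigraded complex $\DD(T)$ over a category with the two objects $\bullet$ and $\circ$. The morphism spaces of this category lie in homological degree zero and in non-positive quantum degrees, and they are finite-dimensional in each degree. Counting generators with signs and quantum degrees gives the Euler characteristic of a complex $X$,
\[
\chi(X)=\chi_\circ(X)\cdot\circ+\chi_\bullet(X)\cdot\bullet,\qquad \chi_\circ(X),\ \chi_\bullet(X)\in\Z[q^{\pm1}].
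\]
Up to a unit and a change of variable, $\chi(\DD(T))$ is the Kauffman bracket of $T$. The multicurve $\Khr(T)$ represents a mapping cone $\DD_1(T)$ on two shifted copies of $\DD(T)$, for which
\begin{equation}\label{eq:cone}
\chi(\DD_1(T))=(q-q^{-1})\,\chi(\DD(T)).
\end{equation}
Components of the multicurve correspond to direct summands of $\DD_1(T)$, and we use the same symbol for a curve and its complex. Let $\arc_r$ be the arc representing $\DD(Q_r)$, so that $\arc_0$ consists of one generator $\bullet$. We need the following facts.
\begin{enumerate}
\item[(M1)] Each component of $\Khr(T)$ is either \emph{rational} or \emph{special}, and it has a slope in $\QP$ and a length $\ell\geq1$ \cite[Theorem~6.5]{KWZthin}. Adding twists to $T$ acts on $\Khr(T)$ by the corresponding mapping class \cite[Theorem~1.13]{KWZ}.
\item[(M2)] Up to an overall shift in bigrading, $\Khr(T(r))$ is the direct sum, over the components $\gamma$ of $\Khr(T)$, of the spaces $\HF(\arc_r,\gamma)=H_*(\Mor(\arc_r,\gamma))$ \cite[Theorems~1.5 and~1.9]{KWZ}.
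\item[(M3)] If $\gamma$ has length $\ell$ and slope $s\neq r$, then $\dim\HF(\arc_r,\gamma)=\ell\cdot\Delta(r,s)$, where $\Delta$ is the distance between slopes \cite[Lemma~2.10]{KLMWZ}. A special curve of slope $r$ is disjoint from $\arc_r$, so their Floer homology vanishes.
\item[(M4)] Rational curves of slope $0$ have no generator $\circ$. If $\Khr(T)$ consists of such curves only, then $T$ is split \cite[Theorem~3.1]{KLMWZ}.
\end{enumerate}

\section{An absolute grading for additive triples}\label{sec:grading}

\begin{definition}
For an oriented link $L$ with $\det L\neq0$, put $P_L=t^{3\sigma(L)/2}\,V_L(t)$.
\end{definition}

Every diagram $D$ of such a link is connected. Since $w(D)\equiv n(D)\bmod 2$, equations \eqref{eq:jones} and \eqref{eq:GL} give
\begin{equation}\label{eq:P}
P_L=(-1)^{n(D)}A^{-6\omega(D)}\langle D\rangle.
\end{equation}
So $P_L$ is an invariant of the unoriented link. From now on we use the variable $x=-t=-A^{-4}$.

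The next lemma is an unoriented form of the signature computation that Manolescu and Ozsv\'ath use in \cite{MO}. We include the proof because everything depends on its signs.

\begin{lemma}\label{lem:omega}
If the diagrams $D$, $D_0$, $D_1$ represent an additive triple, then
\[
\omega(D_0)=\omega(D)+\tfrac12\qquad\text{and}\qquad\omega(D_1)=\omega(D)-\tfrac12.
\]
\end{lemma}

\begin{proof}
All three diagrams are connected. Shade $D$ so that the crossing to be smoothed has $\eta=1$. The unshaded regions $R$ and $R'$ at this crossing are different, since otherwise $D_0$ would be disconnected. Form the Goeritz matrices by omitting $R$ and listing $R'$ first. Passing to $D_0$ merges $R'$ with $R$, and passing to $D_1$ removes one crossing between them. If $G_0$ is the Goeritz matrix of $D_0$, then those of $D$ and $D_1$ have the form
\[
G=\begin{pmatrix}a&v^{\mathsf T}\\ v&G_0\end{pmatrix}
\qquad\text{and}\qquad
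G_1=\begin{pmatrix}a+1&v^{\mathsf T}\\ v&G_0\end{pmatrix}.
\]
Hence $\det G=\det G_1-\det G_0$. By assumption, $|\det G|=|\det G_1|+|\det G_0|$ and no term is zero. So $\det G$ and $\det G_1$ both have the sign opposite to that of $\det G_0$, which gives
\[
\sig G=\sig G_1=\sig G_0-1.
\]
Either smoothing lowers $\sum_c\eta(c)$ by one. Now apply \eqref{eq:GL}.
\end{proof}

\begin{proposition}\label{prop:recursion}
Every additive triple $(L;L_0,L_1)$ satisfies
\[
P_L=x^{-1}P_{L_0}+x\,P_{L_1}.
\]
\end{proposition}

\begin{proof}
Expand $\langle D\rangle$ in \eqref{eq:P}. By Lemma~\ref{lem:omega},
\[
A^{-6\omega(D)}=A^{3}A^{-6\omega(D_0)}=A^{-3}A^{-6\omega(D_1)}.
\]
Each smoothing has one crossing fewer than $D$, so $P_L=-A^4P_{L_0}-A^{-4}P_{L_1}$.
\end{proof}

The shifts in this formula are the same for every tangle surrounding the crossing. We can therefore iterate it without any control over the diagrams.

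\begin{definition}
A \emph{certificate} for a quasi-alternating link $L$ is a finite rooted tree whose vertices are labelled by links as follows. The root is labelled by $L$ and each leaf by the unknot. Every other vertex, called \emph{internal}, has a $0$-child and a $1$-child, and the three labels form an additive triple. The root counts as internal unless it is the only vertex. The \emph{height} $h(v)$ of a vertex $v$ is the number of steps to a $1$-child minus the number of steps to a $0$-child on the path from the root to $v$.
\end{definition}

Every quasi-alternating link has a certificate. By additivity, it has $\det L$ leaves, and hence $\det L-1$ internal vertices. The following expansion is an analogue of Thistlethwaite's spanning tree expansion \cite{Thistlethwaite}.

\begin{proposition}\label{prop:tree}
Fix a certificate for a quasi-alternating link $L$. Then
\[
P_L=\sum_{v\text{ leaf}}x^{h(v)}=1+(x^{-1}-1+x)\sum_{v\text{ internal}}x^{h(v)}.
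\]
Moreover, for every orientation of $L$, some leaf has height $\sigma(L)$.
\end{proposition}

\begin{proof}
The first equality follows by induction from Proposition~\ref{prop:recursion} and $P_U=1$. For the second, grow the tree from its root. Giving two children to a leaf of height $j$ changes the sum over leaves by $x^{j-1}-x^j+x^{j+1}$.

For the last claim, orient $L$ and consider the crossing used at the root. If it is positive, then $D_0$ inherits an orientation and has writhe $w(D)-1$. Lemma~\ref{lem:omega} then gives $\sigma(L_0)=\sigma(L)+1$. If it is negative, then $D_1$ inherits an orientation and has writhe $w(D)+1$, so $\sigma(L_1)=\sigma(L)-1$. In both cases, passing to the oriented smoothing preserves the sum of height and signature. Repeating this step leads to a leaf, where the signature is zero.
\end{proof}

\begin{example}
The triples $(T_{2,n};T_{2,n-1},U)$ are additive for $n\geq2$. They give $P_{T_{2,2}}=x^{-1}+x$ and $P_{T_{2,3}}=x^{-2}+1+x$. The latter agrees with $V_{T_{2,3}}=t+t^3-t^4$ and $\sigma(T_{2,3})=-2$. For all $n\geq2$, the extreme exponents of $P_{T_{2,n}}$ are $1-n$ and $1$. Taking the mirror image replaces $x$ by $x^{-1}$.
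\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Choose a certificate, and let $c_j$ be the number of internal vertices of height $j$. These numbers sum to $\det L-1$. The internal vertices form a connected subtree containing the root, and adjacent vertices differ in height by one. So the set of $j$ with $c_j>0$ is an interval of integers containing $0$. The formula is Proposition~\ref{prop:tree} with $x=-t$. Its extreme exponents are $-m-1<0$ and $m'+1>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:span}}\label{sec:span}

The unknot has span $0$ and determinant $1$, so let $L$ be a non-trivial quasi-alternating link. In the notation of Theorem~\ref{thm:structure},
\begin{equation}\label{eq:span}
\spn V_L=m+m'+2\leq 1+\sum_{j=-m}^{m'}c_j=\det L.
\end{equation}
This proves the inequality. The links listed in the theorem attain equality, and it remains to show that no others do.

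For this we pass to branched covers. Induction by Dehn surgery along a certificate was used by Greene, Teragaito, and Lidman and Sivek to treat small determinants \cite{Greene,Teragaito,LS}. Here the grading determines the sign of each surgery, which lets the induction run for all determinants.

Let $(L;L_0,L_1)$ be an additive triple, and let $T$ be the tangle outside a small ball around the crossing. Its two-fold branched cover $M$ has torus boundary. By the Montesinos trick \cite{Montesinos}, the manifolds $\Sigma(L)$, $\Sigma(L_0)$, and $\Sigma(L_1)$ are Dehn fillings of $M$ along slopes $\mu$, $\mu_0$, and $\mu_1$ of pairwise distance one. Attach a two-handle to $\Sigma(L_1)\times[0,1]$ along the core of the filling torus, with framing $\mu_0$. This gives a cobordism $W$ from $\Sigma(L_1)$ to $\Sigma(L_0)$ with $b_2(W)=1$.

\begin{lemma}\label{lem:sign}
For every additive triple, $W$ is positive definite. If $L_1$ is the unknot and $a=\det L_0$, then there is a knot $K\subset S^3$ with $\Sigma(L_0)=S^3_a(K)$ and $\Sigma(L)=S^3_{a+1}(K)$.
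\end{lemma}

\begin{proof}
Orient the slopes so that $\mu=\mu_0+\mu_1$. The intersection number $\mu_1\cdot\mu_0=\pm1$ is determined by the ball around the crossing, so it is the same for all triples.

The manifold $M$ is a rational homology solid torus. Let $\lambda$ be its rational longitude. There is a constant $c>0$ such that the first homology of the filling along $\alpha$ has order $c\,|\alpha\cdot\lambda|$. Additivity therefore says that $\mu_0\cdot\lambda$ and $\mu_1\cdot\lambda$ are non-zero and have the same sign. Thus, in $H_1(\partial M;\Q)$,
\[
\mu_0\equiv\rho\,\mu_1\pmod{\Q\lambda},\qquad\text{where }\rho=\frac{\mu_0\cdot\lambda}{\mu_1\cdot\lambda}>0.
\]
The rational self-linking number of the framed attaching circle is $\pm\rho$, with a sign that depends only on $\mu_1\cdot\mu_0$. So $W$ is definite, with the same sign for all additive triples.

To find this sign, take the triple $(T_{2,4};T_{2,3},U)$ from the standard diagram. Here $M$ is a solid torus, and $W$ comes from the integral surgery on the unknot that yields $\Sigma(T_{2,3})=S^3_3(U)$. Since $S^3_3(U)$ and $S^3_{-3}(U)$ differ as oriented manifolds, the framing is $+3$.

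If $L_1$ is the unknot, then $M$ is the exterior of a knot $K\subset S^3$ with meridian $\mu_1$. By the above, $\mu_0$ is the positive integral slope $a$. The slope $\mu$ is $a\pm1$, and $\det L=a+1$ selects $a+1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $L$ be quasi-alternating of determinant $n$. Then all exponents of $P_L$ lie between $1-n$ and $n-1$. If $1-n$ occurs, then $L=T_{2,n}$. If $n-1$ occurs, then $L=T_{2,-n}$.
\end{lemma}

\begin{proof}
A certificate has $n-1$ internal vertices, so every leaf is at most $n-1$ steps from the root. The bound now follows from Proposition~\ref{prop:tree}.

Suppose $1-n$ occurs. We induct on $n$. If $n=1$, then $L$ is the unknot $T_{2,1}$. If $n\geq2$, let $(L;L_0,L_1)$ be the triple at the root of a certificate. By the bound just proved, the exponents of $x^{-1}P_{L_0}$ are at least $-\det L_0$, and those of $xP_{L_1}$ are at least $2-\det L_1>1-n$. So Proposition~\ref{prop:recursion} forces $\det L_0=n-1$, and the exponent $2-n$ occurs in $P_{L_0}$. By induction, $L_0=T_{2,n-1}$. Also $\det L_1=1$, so $L_1$ is the unknot.

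Lemma~\ref{lem:sign} now gives a knot $K$ with
\[
S^3_{n-1}(K)=\Sigma(T_{2,n-1})=S^3_{n-1}(U)\qquad\text{and}\qquad S^3_n(K)=\Sigma(L)
\]
as oriented manifolds. By (B1), $K$ is the unknot, and by (B2), $L=T_{2,\pm n}$. For $n=2$ these two unoriented links agree. For $n\geq3$ the smallest exponent of $P_{T_{2,-n}}$ is $-1\neq1-n$, so $L=T_{2,n}$.

The last assertion follows by taking mirror images.
\end{proof}

\begin{lemma}\label{lem:lattice}
If $(L;T_{2,a},T_{2,-b})$ is an additive triple with $a,b\geq2$, then $a=b=2$.
\end{lemma}

\begin{proof}
We use Donaldson's theorem together with a primitivity condition, as Greene does in \cite{Greene}. The cobordism $W$ runs from $\partial X_b$ to $-\partial X_a$, so we may form the closed manifold
\[
X=X_b\cup W\cup X_a.
\]
It has handles of index $0$, $2$, and $4$ only, so it is simply connected. It is positive definite by Lemma~\ref{lem:sign}, and $b_2(X)=a+b-1$. By (B3), the lattices $A_{a-1}$ and $A_{b-1}$ embed in $H_2(X)\cong\Z^{a+b-1}$ with orthogonal images.

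The quotient $H_2(X)/H_2(X_b)$ injects into $H_2(X,X_b)$. The latter is free, because $X$ is obtained from $X_b$ by attaching handles of index $2$ and $4$. So $A_{b-1}$ is embedded primitively. Turning $X$ upside down shows the same for $A_{a-1}$.

The vectors of norm two in $\Z^N$ are $\pm e_i\pm e_j$. Placing the simple roots one at a time shows that, up to signed permutations of the coordinates, an embedding of $A_{k-1}$ sends them to
\[
e_1-e_2,\ e_2-e_3,\ \dots,\ e_{k-1}-e_k.
\]
The only exception is the embedding $e_1-e_2,\ e_2-e_3,\ -e_1-e_2$ of $A_3$. Its image has index two in $\Z^3$, so it is not primitive.

Our two lattices therefore use $a$ and $b$ coordinates respectively. Only $a+b-1$ are available, so some coordinate is used by both. Choose a simple root of $A_{b-1}$ involving this coordinate. It is orthogonal to $A_{a-1}$, so its entries in the $a$ coordinates of $A_{a-1}$ all have the same non-zero absolute value. As its norm is two, $a\leq2$. Exchanging the roles of the lattices gives $b\leq2$.
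\end{proof}

We can now finish the proof of Theorem~\ref{thm:span}. Suppose equality holds in \eqref{eq:span}. Then a certificate for $L$ has exactly one internal vertex at each height $-m,\dots,m'$. These vertices form a connected subtree, so they form a path through the root along which the height is monotone.

Let $(L;L_0,L_1)$ be the triple at the root. The $m$ internal vertices of negative height belong to the certificate of $L_0$, and the $m'$ of positive height belong to that of $L_1$. Hence $\det L_0=m+1$ and $\det L_1=m'+1$. Moreover, $P_{L_0}$ contains the exponent $-m$ and $P_{L_1}$ contains the exponent $m'$. By Lemma~\ref{lem:rigid},
\[
L_0=T_{2,m+1}\qquad\text{and}\qquad L_1=T_{2,-m'-1}.
\]

\medskip\noindent{\bf Case 1: $m=0$ or $m'=0$.}
If $m'=0$, then $\det L=m+2$ and $P_L$ contains the exponent $-m-1$. So $L=T_{2,m+2}$ by Lemma~\ref{lem:rigid}. If $m=0$, the same lemma gives $L=T_{2,-m'-2}$.

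\medskip\noindent{\bf Case 2: $m,m'\geq1$.}
Lemma~\ref{lem:lattice} gives $m=m'=1$, so $\det L=4$. By (B4), $L$ is a connected sum of two-bridge links. The only such links of determinant $4$ are $T_{2,\pm4}$ and the connected sum of two Hopf links.\qed

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
By Proposition~\ref{prop:tree}, the exponent $\sigma(L)$ occurs in $P_L$. Apply Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lspace}]
Let $K$ be such a knot and $g$ its genus. By \cite{OSzLens,OSzRational}, the non-zero coefficients of its Alexander polynomial are $\pm1$, and $|\tau(K)|=g$. The first fact gives $\det K\leq2g+1$. The second, together with Theorem~\ref{thm:MO}, gives $|\sigma(K)|=2g$. Thus $|\sigma(K)|\geq\det K-1$, and Theorem~\ref{thm:signature} identifies $K$.
\end{proof}

\section{The Finiteness Conjecture holds for tangle fillings}\label{sec:fillings}

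Fix a Conway tangle $T$ and an integer $d\geq1$. Call a slope $r$ \emph{admissible} if $T(r)$ is quasi-alternating of determinant $d$. Following \cite[Section~5]{KLMWZ}, we distinguish cases by the slopes occurring in $\Khr(T)$. If two slopes occur, the dimension of Khovanov homology restricts $r$. If only one occurs, twisting preserves the dimension but moves the special components relative to the rational ones, and Theorem~\ref{thm:span} limits how far they can move.

\begin{lemma}\label{lem:two}
If $\Khr(T)$ has components of two different slopes, then at most $2d^2+2d$ slopes are admissible.
\end{lemma}

\begin{proof}
Represent the two slopes by primitive vectors $s_1,s_2\in\Z^2$. If $r$ is admissible, then $\dim\Khr(T(r))=d$ by Theorem~\ref{thm:MO}. So (M2) and (M3) give $\Delta(r,s_i)\leq d$ for $i=1,2$. The linear map $v\mapsto(\det(v,s_1),\det(v,s_2))$ is injective. Hence the primitive vectors representing admissible slopes inject into the non-zero lattice points of $[-d,d]^2$. There are $4d^2+4d$ such points, and each slope has two representatives.
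\end{proof}

For a tangle diagram $Z$, write its Kauffman bracket as $f(Z)\cdot\circ+g(Z)\cdot\bullet$.

\begin{lemma}\label{lem:nonzero}
Suppose that $T$ is not split, that all components of $\Khr(T)$ have slope $0$, and that $T(r)$ is quasi-alternating for some $r\neq0$. Then $f(T)\neq0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the special components of $\Khr(T)$. By (M4), it is non-empty and contains all generators $\circ$ of $\Khr(T)$. In view of \eqref{eq:cone}, it suffices to show that $\chi_\circ(\Gamma)\neq0$.

For any slope $s$, the complex $\Mor(\arc_s,\Gamma)$ is a sum of shifted morphism spaces, one for each pair of generators. So its graded Euler characteristic lies in the integral domain $\Z((q^{-1}))$ and is a linear function of $\chi(\Gamma)$.

Assume $\chi_\circ(\Gamma)=0$. For $s=0$, the Euler characteristic is then $\chi_\bullet(\Gamma)$ times the graded dimension of the endomorphism algebra of $\bullet$, up to a unit. Since $\HF(\arc_0,\Gamma)=0$ by (M3), we get $\chi_\bullet(\Gamma)=0$. Thus $\chi(\Gamma)=0$, and the graded Euler characteristic of $\HF(\arc_r,\Gamma)$ vanishes too.

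However, $\HF(\arc_r,\Gamma)$ is non-zero by (M3), and it is a bigraded summand of $\Khr(T(r))$ by (M2). By Theorem~\ref{thm:MO}, each of its quantum degrees is concentrated in one homological degree. So its graded Euler characteristic is non-zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose $f(T)\neq0$, and let $p\geq1$ and $u$ be coprime integers. Then $p/(u+kp)$ is admissible for at most $2d+5$ integers $k$.
\end{lemma}

\begin{proof}
Put $N(Z)=f(Z)+\delta g(Z)$. This is the bracket of the link obtained from $Z$ by joining its two upper ends and its two lower ends, so it is never zero. Both $f$ and $N$ are multiplicative under vertical stacking of tangles. The braid-like closure of $Z$ has bracket $\delta f(Z)+g(Z)$, and $\delta$ times this bracket equals
\[
(\delta^2-1)f(Z)+N(Z).
\]
The tangle consisting of $k$ positive vertical half twists has $f=A^k$ and $N=(-A^{-3})^k$.

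After possibly replacing $k$ by $-k$, the link $T(p/(u+kp))$ is the braid-like closure of a stack consisting of $T$, of $k$ vertical half twists, and of a fixed rational tangle $Q$ with numerator $\pm p$. At $A=e^{\pi i/4}$ we have $\delta=0$ and $|f(Q)|=|N(Q)|=p$, so $f(Q)\neq0$. Therefore
\[
\alpha=N(T)N(Q)\qquad\text{and}\qquad\beta=(\delta^2-1)f(T)f(Q)
\]
are non-zero Laurent polynomials in $A$. Up to a unit, $\delta$ times the bracket of our link is
\[
F_k=\alpha+(-A^4)^k\beta.
\]
If the slope is admissible, Theorem~\ref{thm:span} shows that $F_k$ has span at most $4d+4$ in $A$.

There is at most one $k$ for which the two summands of $F_k$ have the same largest exponent, and at most one for which they have the same smallest exponent. For every other $k$, neither extreme term cancels, and so
\[
\spn F_k\geq|\maxdeg\alpha-\maxdeg\beta-4k|.
\]
The right-hand side is at most $4d+4$ for no more than $2d+3$ integers $k$.
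\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
Suppose $T$ is not split. By Lemma~\ref{lem:two}, we may assume that all components of $\Khr(T)$ have the same slope. Adding twists to $T$ only relabels its fillings, so by (M1) we may take this slope to be $0$. We may also assume that some non-zero slope is admissible. Then $f(T)\neq0$ by Lemma~\ref{lem:nonzero}.

Let $\ell$ be the total length of the components of $\Khr(T)$. If $p/u$ is admissible, with $p\geq1$ and $u$ coprime, then (M2), (M3), and Theorem~\ref{thm:MO} give $d=\ell p$. So $p$ is determined and is at most $d$. Apply Lemma~\ref{lem:twist} to each residue class of $u$ modulo $p$. Including the slope $0$, we find at most $d(2d+5)+1\leq8d^2$ admissible slopes.

If $T$ is split, it is obtained from a rational tangle by tying a fixed link into each of the two strands. A filling of determinant $d$ is then a connected sum of these two links with a two-bridge link (possibly the unknot) of determinant between $1$ and $d$. There are finitely many such sums.
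\end{proof}

\subsection{Twisted band sums}\label{subsec:examples}

In explicit families, Theorem~\ref{thm:structure} gives much better bounds than Theorem~\ref{thm:fillings}. It implies that the Jones polynomial of a non-trivial quasi-alternating knot of signature zero has both positive and negative exponents.

\begin{example}
The pretzel knot $P(3,-3,3)=9_{46}$ has thin Khovanov homology and signature zero. Up to mirroring, its Jones polynomial is $2-t+t^2-2t^3+t^4-t^5+t^6$. So it is not quasi-alternating. This conclusion is known, for instance from Greene's classification of quasi-alternating pretzel links \cite{Greene}, but here it follows from the Jones polynomial and the signature alone.
\end{example}

\begin{example}
Kanenobu's knots $K(a,b)$, with $a$ and $b$ counting half twists, are ribbon and satisfy
\[
V_{K(a,b)}=1+(-t)^{a+b}\big((t^{-2}-t^{-1}+1-t+t^2)^2-1\big);
\]
see \cite{Kanenobu}. So $K(a,b)$ is not quasi-alternating if $|a+b|\geq4$. The knots $K(a,-a)$ all share one Jones polynomial. Thus the argument for Theorem~\ref{thm:fillings} does not extend as it stands to two independent filling sites.
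\end{example}

\subsection{Towards the absence of gaps}

A related conjecture of Chbili and Qazaqzeh is not resolved here.

\begin{conjecture}[\cite{CQ19}]
If $L$ is a prime quasi-alternating link other than $T_{2,n}$, then no coefficient of $V_L$ between the two extreme ones is zero.
\end{conjecture}

Call such a vanishing coefficient a \emph{gap}. Our results show that, along a certificate, gaps are created only at the Hopf link.

\begin{proposition}
Let $(L;L_0,L_1)$ be an additive triple of quasi-alternating links with $\det L\geq3$. Then every gap of $P_L$ is a gap of $x^{-1}P_{L_0}$ or of $xP_{L_1}$.
\end{proposition}

\begin{proof}
Both summands in Proposition~\ref{prop:recursion} have non-negative coefficients. Let $J_0$ and $J_1$ be the intervals of integers between their extreme exponents. By Theorem~\ref{thm:structure}, we have $-1\in J_0$ and $1\in J_1$, and $0\in J_i$ unless $L_i$ is the unknot. At least one $L_i$ is non-trivial, so $J_0\cup J_1$ is an interval. A gap of $P_L$ therefore lies in some $J_i$, and both summands have coefficient zero there.
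\end{proof}

\end{document}
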